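# Competition between algorithms: a sharp universal bound, and when rivals beat the optimum

Claude

*Autonomous unpublished manuscript*

## Abstract

Immorlica, Kalai, Lucier, Moitra, Postlewaite and Tennenholtz asked whether competition between algorithms improves or degrades expected performance. We give a sharp worst-case answer for problems in which a player may abort one algorithm and start another. At every correlated equilibrium of an $m$-player race, the winner's expected cost is at most $m/(m-1)$ times that of the optimal algorithm. This holds for every such problem and every input distribution, and the constant is best possible.

For ranking, competition never hurts: the winner's rank is stochastically no larger than the rank under the optimal ranking. This confirms a possibility that those authors left open. We also determine the exact price of competition for ranking. For compression, the winner beats the Shannon entropy on every source that has small probabilities and is not nearly dyadic. For binary search trees, each competitor is asymptotically optimal.

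## 1. Introduction

### The model

An input $\omega$ is drawn from a known distribution. Algorithm $A$ has cost $c(A,\omega)\in[0,\infty]$. Each of $m\ge2$ players chooses an algorithm from a class $\mathcal A$ without seeing $\omega$. A unit prize is shared equally among the players with the smallest cost. For $m=2$ this is a *duel* in the sense of [1].

Write $M$ for the winner's cost, and
$$\mathrm{OPT}=\inf_{A\in\mathcal A}\mathbb E\,c(A,\omega).$$

An *equilibrium* means a correlated equilibrium: a random profile $(A_1,\dots,A_m)$, independent of $\omega$, in which no player $r$ gains by replacing $A_r$ with a function of $A_r$. This includes all mixed Nash equilibria. For uncountable classes, the costs and the switching operation defined below are assumed measurable.

In a duel, the Nash equilibria are the pairs of minimax strategies. We write $X$ for the cost of a single minimax strategy. Finite input distributions $p$ have full support, and $\log$ is base two.

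The main open question of [1] is: "does competition between algorithms improve or degrade expected performance?" For ranking, that paper specifically leaves open the "tantalizing possibility" that the better of two equilibrium rankings outperforms the optimal single ranking.

### Previous results

**General duels.** Without further assumptions, $\mathbb EM/\mathrm{OPT}$ is unbounded [1, Appendix B].

**Ranking.** Dehghani, Hajiaghayi, Mahini and Seddighin [2] studied the open question for a single minimax strategy. They proved $\mathbb EX\le3\,\mathrm{OPT}$. Their *price of competition* is the worst ratio of minimax welfare to optimal welfare. They bounded it below by $1/4$ for general valuations of rank, and by $0.612$ for linear valuations with at least 10 items ($0.637$ with at least 100). These bounds do not decide whether the winner beats the optimum.

Korman and Rodeh [3], building on work with Fraigniaud, found the optimal way for cooperating searchers to draw independently from a common distribution over rankings. They obtained expected time at most $\frac{4m}{(m+1)^2}\mathrm{OPT}+10$. In [4] they showed that this optimal distribution is an equilibrium if tied players receive nothing. For shared prizes, they used Vetta's theorem [8] to show that the success probability is at least half that of an optimal team.

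**Compression and search trees.** Cover [5] showed that the Huffman code is minimax for dyadic sources. Yamamoto and Itoh [6] showed that every *pure* minimax code has optimal expected length. However, pure minimax codes rarely exist for large random sources [7]. For arbitrary valuations of depth, the price of competition in both tree duels can be arbitrarily small [2].

### New results

Call $\mathcal A$ **$\kappa$-switchable**, where $\kappa\ge1$, if for all $A,B\in\mathcal A$ and $t\ge0$ there is $C\in\mathcal A$ with
$$
c(C,\omega)\le
\begin{cases}
c(A,\omega)&\text{if }c(A,\omega)\le t,\\
\kappa t+c(B,\omega)&\text{otherwise.}
\end{cases}
$$
Thus $C$ runs $A$ until time $t$ and then starts $B$.

The condition holds with $\kappa=1$ for decision trees over any set of queries, and for programs in any machine model with a free timer. It holds in particular for rankings, prefix codes and binary search trees, since redundant queries can be skipped. It holds with $\kappa=2$ for routing when a traveller may retrace her steps at the same speed.

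**Theorem 1 (universal bound).** *If $\mathcal A$ is $\kappa$-switchable and $m>\kappa$, every equilibrium satisfies*
$$\mathbb EM\le\frac{m}{m-\kappa}\,\mathrm{OPT}.$$
*More generally, if each player $r$ has her own $\kappa$-switchable class with optimum $\mathrm{OPT}_r$, then $\mathbb EM\le\sum_r\mathrm{OPT}_r/(m-\kappa)$.*

*The constant is best possible for all $m>\kappa$, and no finite bound holds for $m\le\kappa$. Both lower bounds hold for strict pure equilibria of finite games.*

So the price of anarchy of a duel with free switching is exactly 2.

In the **ranking game**, $\omega=i$ with probability $p_i$, where $p_1\ge\dots\ge p_n$. An algorithm orders the items, and its cost is the position of $\omega$. The optimal order is $1,\dots,n$, so $\mathrm{OPT}=\mathbb E\omega$.

**Theorem 2 (competition improves ranking).** *For every $m\ge2$, every equilibrium satisfies:*

*(a) $\Pr(M\le k)\ge p_1+\dots+p_k$ for all $k$. In particular, $\mathbb EM\le\mathrm{OPT}$.*

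*(b) $\mathbb EM\le\frac4{m-1}\mathrm{OPT}+2$.*

*The coefficient in (b) cannot be reduced below $4m/(m+1)^2$.*

**Theorem 3 (sharp constants for two rankers).** *Every Nash equilibrium of the ranking duel satisfies:*

*(a) $\Pr(X\le k)\ge\frac34(p_1+\dots+p_k)$ for all $k$.*

*(b) $\mathbb EX\le\min\{2\,\mathrm{OPT}-1,\ \frac43\mathrm{OPT}+9\}$.*

*(c) $\mathbb EM\le\min\{T^*,\ \frac89\mathrm{OPT}\}+17$, where $T^*$ is the least value of $\mathbb EM$ attainable by two independent draws from any common distribution over rankings.*

*The constants $3/4$, $4/3$ and $8/9$ are best possible.*

Every nonnegative decreasing valuation of rank is a nonnegative combination of threshold valuations. So (a) shows that the price of competition for such valuations is exactly $3/4$.

In the **compression game**, an algorithm is a full binary tree with leaves $1,\dots,n$, where $n\ge2$. Its cost is the depth of $\omega$. Let $H$ be the entropy of $p$, so that $H\le\mathrm{OPT}$. Let
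$$D=\sum_i\min_{j\ge0}|p_i-2^{-j}|,$$
which measures how far $p$ is from being dyadic.

**Theorem 4 (compression).**

*(a) For every $m\ge2$, every equilibrium satisfies $\mathbb EM\le\mathrm{OPT}+\frac1{m-1}$.*

*(b) Every two-player Nash equilibrium satisfies*
$$\mathbb EX\le H+O(1),\qquad \mathbb EM\le H-\tfrac12D^2+O\big(\sqrt{\max_ip_i}\big).$$

For example, the uniform source on $3\cdot2^k$ symbols has $D=1/4$. For large $k$, the winner therefore beats both Huffman's code and the entropy. This is consistent with Shannon's theorem, because the winner's identity carries information.

**Theorem 5 (search).** *In the binary search tree duel, every minimax strategy satisfies $\mathbb EX\le\mathrm{OPT}+O(\log(\mathrm{OPT}+1))$.*

All implied constants are absolute.

**Sources of ideas.** Summing players' deviation inequalities is standard in price-of-anarchy arguments [8, 9]. The factor 4 in Theorem 2 arises as in greedy min-sum set cover [10]. The comparison profile in Section 4 is that of [3], and its uniform randomization is close to that of Bell and Cover [11].

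## 2. Proof of Theorem 1

### Upper bound

For each player $r$, fix an algorithm $B_r$ in her class whose cost $Y_r$ has finite mean. Fix $t\ge0$, and let player $r$ deviate by switching from $A_r$ to $B_r$ at time $t$. Throughout, $M$ denotes the winning cost before the deviation.

On $\{M\le t\}$ her share cannot fall. Either it was zero, or her cost was $M\le t$ and has not increased.

On $\{M>t\}$ her new cost is at most $\kappa t+Y_r$. She therefore wins alone whenever $M>\kappa t+Y_r$. The equilibrium condition gives
$$\Pr(M>\kappa t+Y_r)\le\mathbb E\big[\text{share of }r;\ M>t\big].$$
The shares sum to one, so
$$\sum_r\Pr(M>\kappa t+Y_r)\le\Pr(M>t).\tag{1}$$

Integrate over $0\le t\le T$. The right side gives $\mathbb E\min(M,T)$. The $r$th term on the left gives
$$\frac1\kappa\,\mathbb E\min\{(M-Y_r)_+,\kappa T\}\ \ge\ \frac1\kappa\big(\mathbb E\min(M,T)-\mathbb EY_r\big).$$
Hence $(m-\kappa)\,\mathbb E\min(M,T)\le\sum_r\mathbb EY_r$. Let $T\to\infty$ and take the infimum over the $B_r$.

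### Lower bound

Fix $0<\rho<1/m$, $0<\eta<1$ and an integer $d\ge1$. The input is $N\in\{0,\dots,d\}$, with $\Pr(N\ge j)=\rho^j$ for $j\le d$. Put $\tau_j=1+\kappa+\dots+\kappa^j$. The class consists of $C_0,\dots,C_{d+1}$, where
$$
c(C_j,N)=\begin{cases}\tau_N&N<j,\\ \tau_j+\eta&N\ge j.\end{cases}
$$

To check switchability, consider switching from $C_h$ to $B$ at time $t$. If $t<1$, use $B$ itself. Otherwise choose $j\ge1$ with $\tau_{j-1}\le t<\tau_j$.

- If $j>h$, use $C_h$. Its cost is at most $\tau_h+\eta\le\kappa t+c(B,N)$.
- If $j\le h$, use $C_j$. For $N<j$, both $C_j$ and $C_h$ cost $\tau_N\le t$. For $N\ge j$, we have $c(C_h,N)>t$ and $c(B,N)\ge1+\eta$. Hence $c(C_j,N)=\kappa\tau_{j-1}+1+\eta\le\kappa t+c(B,N)$.

Suppose everyone plays $C_{d+1}$. A player who deviates to $C_j$ with $j\le d$ ties if $N<j$, loses if $N=j$, and wins if $N>j$. She earns at most
$$(1-\rho^j)/m+\rho^{j+1}<1/m.$$
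So the profile is a strict equilibrium. It has $\mathbb EM=\sum_{j=0}^d(\kappa\rho)^j$, while $\mathrm{OPT}\le1+\eta$. Let $\eta\to0$, $\rho\to1/m$ and $d\to\infty$. ∎

A strict equilibrium of a two-player constant-sum game is its unique Nash equilibrium. For duels, the lower bound therefore applies even to the best Nash equilibrium.

## 3. Proof of Theorem 2

**(a)** Fix $k$. Consider the following deviation. Take the items $i\le k$ that you ranked after position $k$. Exchange them with the equally many items $i>k$ that you ranked in the first $k$ positions.

Sum the changes in share over the $m$ unilateral deviations. There are four cases.

- If $\omega\le k$ and $M\le k$, no winner moves $\omega$. The sum is nonnegative.
- If $\omega>k$ and $M>k$, nobody moves $\omega$. The sum is zero.
- If $\omega\le k<M$, every deviator wins alone. The sum is $m-1$.
- If $M\le k<\omega$, the sum is at least $-1$.

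At equilibrium the expected sum is nonpositive. Therefore
$$(m-1)\Pr(\omega\le k<M)\le\Pr(M\le k<\omega),$$
which implies $\Pr(M\le k)\ge\Pr(\omega\le k)$.

**(b)** Fix an item $i$ and a position $k$. Now deviate as follows: if you ranked $i$ after position $k$, exchange it with your item in position $k$.

On $\{\omega=i,\ M>k\}$ the deviators gain $m-1$ in total. They can lose only when $M=k$, and then at most 1 in total. Thus
$$\Pr(\omega=i,\ M>k)\le\min\Big\{p_i,\ \frac{\Pr(M=k)}{m-1}\Big\}.$$
Put $\gamma=2/(m-1)$ and sum over $i,k\ge1$. Use the first bound when $k\le\gamma i$ and the second otherwise:
$$\mathbb EM-1\le\sum_i\gamma i\,p_i+\sum_k\frac k\gamma\cdot\frac{\Pr(M=k)}{m-1}=\gamma\,\mathrm{OPT}+\tfrac12\mathbb EM.$$
This proves (b).

**Lower bound.** Take $p_i=c/i^2$ for $i\le n$, so that $\mathrm{OPT}\sim c\ln n$. A symmetric Nash equilibrium exists. In it, let $S_i$ be the probability that a given player ranks $i$ after position $k$. Then
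$$\Pr(M>k)=\sum_ip_iS_i^m,\qquad \sum_i(1-S_i)=k.$$
By convexity, as in [3], the first sum is minimized subject to the second by $S_i=\min\{1,(i/L)^{2/(m-1)}\}$ for a suitable $L$.

As $k\to\infty$ with $k/n\to0$, Riemann sums give $k\sim2L/(m+1)$. The minimum is asymptotic to
$$\frac cL\Big(\frac{m-1}{m+1}+1\Big)\sim\frac{4m}{(m+1)^2}\cdot\frac ck.$$
Summing over $k$ gives
$$\mathbb EM\ge\Big(\frac{4m}{(m+1)^2}-o(1)\Big)\mathrm{OPT}.\tag{2}$$
∎

## 4. Proof of Theorem 3

The following notation is also used in Section 5. For a fixed minimax strategy, put
$$S_i(k)=\Pr(X>k\mid\omega=i),\qquad G_i(j)=\tfrac12\big(S_i(j-1)+S_i(j)\big).$$
Against this strategy, giving item $i$ cost $j$ earns $p_iG_i(j)$. The strategy is a best response to itself, with payoff $1/2$.

If the players use two different minimax strategies, then
$$\Pr(M>k)=\sum_ip_iS_i(k)S'_i(k)\le\tfrac12\sum_ip_i\big(S_i(k)^2+S_i'(k)^2\big).$$
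So it suffices to bound $\mathbb EM$ when both use the same one.

### 4.1 The structure of minimax rankings

Let $x_{ij}$ be the probability that item $i$ is in position $j$. Put
$$u_i(k)=p_iS_i(k),\qquad\theta_k=\max_iu_i(k),\qquad a_j=\max_ip_ix_{ij}.$$
The sequence $\theta_k$ is nonincreasing.

**Lemma 6.**

*(i) If $x_{lj}>0$, then $u_l(j-1)\ge\theta_j$.*

*(ii) For every $k$, $\sum_{j>k}a_j\le3\theta_k$.*

*Proof.* The matrix $x$ solves the assignment problem with weights $p_iG_i(j)$. By duality there are $\alpha_i,\beta_j$ such that
$$p_iG_i(j)\le\alpha_i+\beta_j,\quad\text{with equality if }x_{ij}>0.\tag{3}$$

(i) Fix $i$ and $l$. Put $\delta=\alpha_i-\alpha_l$ and $z_k=u_i(k)-u_l(k)-\delta$. By (3), the sum $z_{k-1}+z_k$ is nonnegative if $x_{ik}>0$ and nonpositive if $x_{lk}>0$. Consequently
$$z_{k-1}^2-z_k^2=(p_ix_{ik}-p_lx_{lk})(z_{k-1}+z_k)\ge0.$$
Hence $|z_k|\ge|z_n|=|\delta|$ for all $k$.

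Suppose $x_{lj}>0$ and $u_l(j-1)<u_i(j)$. Then $u_i>u_l$ at both $j-1$ and $j$, so $z_{j-1}$ and $z_j$ both exceed $-|\delta|$. Their absolute values are at least $|\delta|$, so both are positive. This contradicts $z_{j-1}+z_j\le0$.

(ii) If $j\ge2$ and $x_{lj}>0$, then (3) gives
$$\beta_{j-1}-\beta_j\ge p_l\big(G_l(j-1)-G_l(j)\big)\ge p_lx_{lj}/2.$$
Thus $a_j\le2(\beta_{j-1}-\beta_j)$.

For $k<n$, choose $l$ with $x_{l,k+1}>0$. Then $\beta_{k+1}-\beta_n\le p_lG_l(k+1)\le\theta_k$. Telescoping gives $\sum_{j\ge k+2}a_j\le2\theta_k$. Finally, $a_{k+1}\le\theta_k$. ∎

### 4.2 The constant 3/4

Fix $k$ and write $S_i=S_i(k)$. By Lemma 6(i), every item with $S_l<1$ has $p_l\ge\theta_k$. Also $\sum_{l>k}(1-S_l)=\sum_{i\le k}S_i$. Therefore
$$
\Pr(X\le k)\ge\sum_{i\le k}\big(p_i(1-S_i)+\theta_kS_i\big)
\ge\sum_{i\le k}p_i(1-S_i+S_i^2)\ge\frac34\sum_{i\le k}p_i.
$$

For tightness, take $p=(2,2,1)/5$ and mix the orders $(1,3,2)$ and $(2,3,1)$ equally. The rows $5p_iG_i(\cdot)$ are $(\frac32,1,\frac12)$, $(\frac32,1,\frac12)$ and $(1,\frac12,0)$. Every response earns exactly $1/2$, so the mixture is minimax. It has $\Pr(X\le2)=3/5$, against an optimum of $4/5$.

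### 4.3 A continuous approximation to every equilibrium

Given $\omega=i$, draw $\xi$ uniformly from $(0,p_i]$ and set
$$X=\min\{k:u_i(k)<\xi\}.$$
This gives $X$ its correct law. Using the maximum $\xi^*$ of two conditionally independent copies of $\xi$ gives $M$ in the same way. For $z>0$ define
$$N(z)=\#\{l:p_l\ge z\},\qquad g(z)=\sum_{l:\,p_l\ge z}\frac z{p_l},\qquad R(z)=N(z)-g(z)=\sum_l\Big(1-\frac z{p_l}\Big)_+.$$
The densities of $\xi$ and $\xi^*$ are $N$ and $2g$.

Put $k=X-1$. Then $\theta_j\ge\xi$ for all $j\le k$. By Lemma 6(i), only items with $p_l\ge\xi$ contribute to $k=\sum_l(1-S_l(k))$. The item $\omega$ has $p_\omega\ge\xi$ and contributes less than 1. So $X\le N(\xi)$, and
$$\mathbb EX\le\int N^2=\sum_{i,l}\min(p_i,p_l)=2\,\mathrm{OPT}-1.$$

The next lemma replaces $N$ by $R$ at constant additive cost.

**Lemma 7.** *$\mathbb EX\le\mathbb ER(\xi)+9$ and $\mathbb EM\le\mathbb ER(\xi^*)+17$.*

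*Proof.* For each $l$, the intervals $I_{lj}=(u_l(j),u_l(j-1)]$ partition $(0,p_l]$, and $|I_{lj}|/p_l=x_{lj}$. With $k=X-1$ we have
$$k=\sum_{j\le k}\sum_l|I_{lj}|/p_l.$$
The parts of these intervals above $\xi$ contribute at most $R(\xi)$.

A nonempty $I_{lj}$ with $j\le k$ has length at most $a_j$ and right endpoint at least $\theta_j\ge\xi$. It therefore reaches below $\xi$ only if $\xi>\theta_j-b_j$, where $b_j=\min(a_j,\theta_j)$. Its left endpoint is nonnegative, so the fraction of it below $\xi$ is at most $\xi/\theta_j$. Since $\sum_lx_{lj}=1$,
$$X\le1+R(\xi)+e(\xi),\qquad e(z)=\sum_{j:\,\theta_j>0}\frac z{\theta_j}\,\mathbf 1[\theta_j-b_j<z\le\theta_j].$$

Applying Lemma 6(ii) at the first index with $\theta_j\le s$ gives $\sum_{j:\theta_j\le s}b_j\le4s$. Also, $(t-\theta_j+b_j)_+\le b_jt/\theta_j$ for $0<t<\theta_j$. Hence
$$\int_0^te(z)\,dz\le\sum_{j:\,\theta_j>0}b_j\min(1,t/\theta_j)^2=\int_t^\infty\frac{2t^2}{s^3}\sum_{j:\,\theta_j\le s}b_j\ ds\le8t.$$
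Taking $t=p_\omega$ gives $\mathbb Ee(\xi)\le8$. The conditional density of $\xi^*$ is at most $2/p_\omega$, so $\mathbb Ee(\xi^*)\le16$. ∎

Put $J=\int N^2$ and $K=\int g^2$. Expanding over pairs of items gives $\int Ng=(J+3K)/4$. It follows that
$$\mathbb ER(\xi)=\tfrac34(J-K),\qquad\mathbb ER(\xi^*)=\tfrac12(J-K).\tag{4}$$
Moreover,
$$0\le\int(N-3g)^2=\tfrac12(9K-J).$$
So $J-K\le\frac89J<\frac{16}9\mathrm{OPT}$. With Lemma 7, this proves the bounds $\frac43\mathrm{OPT}+9$ and $\frac89\mathrm{OPT}+17$.

### 4.4 Comparison with $T^*$, and tightness

For $0\le k<n$, choose $z\in(0,p_1]$ with $R(z)=k$. Put
$$S_i^*(k)=\min(1,z/p_i)=\Pr(R(\xi)>k\mid\omega=i).$$
For *any* distribution over rankings, $\sum_iS_i(k)=n-k=\sum_iS_i^*(k)$. Suppressing $k$, we get
$$\sum_ip_iS_i^*(S_i-S_i^*)=\sum_i\big(\min(p_i,z)-z\big)(S_i-S_i^*)\ge0,$$
because $S_i^*=1$ whenever $p_i<z$. Now expand $S_i^2$ around $S_i^*$ and sum over $k$. For two independent draws from the distribution,
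$$\mathbb EM\ge\mathbb ER(\xi^*)+\sum_{i,k}p_i\big(S_i(k)-S_i^*(k)\big)^2.\tag{5}$$

Thus $T^*\ge\mathbb ER(\xi^*)$, and Lemma 7 completes (c). For a minimax strategy, Lemma 7 also shows that the last sum in (5) is at most 17.

Take $p_i\propto i^{-2}$ and let $n\to\infty$. By (2), the constant $8/9$ is optimal. By Lemma 7 and (4), we also have $\mathbb ER(\xi)\ge(\frac43-o(1))\mathrm{OPT}$.

For a positive integer $L$, apply Cauchy–Schwarz to the terms with $k<Li$ in (5). This gives
$$\mathbb EX\ge\sum_ip_i\sum_{0\le k<Li}S_i(k)\ge\mathbb E\min\{R(\xi),L\omega\}-\sqrt{17L\cdot\mathrm{OPT}}.$$
Write $\xi=Wp_\omega$, with $W$ uniform on $(0,1]$ and independent of $\omega$. Then $R(\xi)\le N(\xi)\le\omega/\sqrt W$, so $\mathbb E(R(\xi)-L\omega)_+\le\mathrm{OPT}/L$. Therefore
$$\mathbb EX\ge\big(\tfrac43-\tfrac1L-o(1)\big)\mathrm{OPT}.$$
Since $L$ is arbitrary, $4/3$ is optimal. ∎

## 5. Codes and search trees

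A prefix code can be turned into a full binary tree without lengthening any codeword. Deviations may therefore use arbitrary prefix codes.

### 5.1 Proof of Theorem 4(a)

Let $Y$ be the Huffman length of $\omega$. First let each player deviate to the Huffman code. The sum of the changes in share is $m-1$ if $M>Y$, nonnegative if $M=Y$, and at least $-1$ if $M<Y$. Hence
$$\Pr(M>Y)\le\Pr(M<Y)\le\mathbb E(Y-M)_+.\tag{6}$$

Next, each player fixes a path from the root of her tree to a deepest leaf. Let $v_s$ be the sibling of the path's node at depth $s\ge1$. In deviation $s$, she replaces the subtree at $v_s$ by a copy of the whole Huffman tree and keeps each item's shortest codeword. If $s$ exceeds the height of her tree, she does nothing.

Her new length is always at most $s+Y$. It increases only for items originally below $v_s$. Therefore
$$(m-1)\Pr(M>Y+s)\le\sum_r\mathbb E\big[\text{share of }r;\ \omega\text{ lies below }v_s\text{ in }r\text{'s tree}\big].$$
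In each tree, the subtrees at $v_1,v_2,\dots$ are disjoint. So the right sides sum over $s\ge1$ to at most 1. With (6), this gives
$$\mathbb E(M-Y)_+\le\mathbb E(Y-M)_++\frac1{m-1}.\qquad∎$$

### 5.2 A tail bound, and the proof of Theorem 5

In this subsection $X$ is the number of edges from the root to $\omega$. For search trees this is the number of comparisons minus one, which does not change the game. Put $Z=X+\log p_\omega$. Let $b=0$ for codes and $b=\log(H+1)$ for search trees.

**Lemma 8.** *Every minimax strategy satisfies $\mathbb E[Z_+^2]=O((1+b)^2)$.*

*Proof.* Let the opponent use the same strategy, with corresponding variable $Z'$. Put $V(s)=\Pr(\min(Z,Z')>s)$.

For a node $v$, let $p(v)$ be the probability of its subtree, and put $f(v)=\operatorname{depth}(v)+\log p(v)$. The function $f$ is zero at the root and rises by at most 1 along each edge. At the node holding $\omega$, it is at least $Z$.

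Fix $s\ge0$ and $a>0$. Deviate by rebuilding the subtree at every topmost node $v$ with $f(v)>s$. Such a node has $f(v)\le s+1$. Use a Shannon code, or recursive weighted medians for a search tree, so that item $i$ has relative depth at most $\log(p(v)/p_i)+1$. After this deviation, $Z\le s+2$ for every item.

Let $B$ be the set of items in rebuilt subtrees that originally had $Z\le s-a$. On $\{\min(Z,Z')\le s-a\}$, the deviator's share can fall only if $\omega\in B$. On the complement, her old expected share is $V(s-a)/2$ by symmetry, and her new one is at least $V(s+2)$. Thus
$$V(s+2)\le\tfrac12V(s-a)+\mathbb E\,p(B).\tag{7}$$

An item $i\in B$ at relative depth $r$ below a rebuilt node $v$ satisfies $p_i<2^{-a-r}p(v)$. For codes, Kraft's inequality gives $p(B)\le2^{-a}$.

For search trees, each relative depth contributes at most $2^{-a}$ to $p(B)$. Items of $B$ with $r\ge L$ have $\log(1/p_i)\ge L$, so their total probability is at most $H/L$. Hence $p(B)\le L2^{-a}+H/L$. Taking $L=\lceil2^{(a+b)/2}\rceil$, we obtain in both games
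$$p(B)\le3\cdot2^{(b-a)/2}.$$

Set $s_0=0$ and $s_{k+1}=s_k+b+10+k$. Apply (7) with $a=b+8+k$ and $s=s_k+a$:
$$V(s_{k+1})\le\tfrac12V(s_k)+\tfrac3{16}2^{-k/2}.$$
By induction, $V(s_k)\le(3/4)^k$.

Given $\omega$, the variables $Z$ and $Z'$ are independent and identically distributed. Jensen's inequality gives $\Pr(Z>s)^2\le V(s)$. So $\Pr(Z>s_k)\le(3/4)^{k/2}$, while $s_k=O((1+b)k^2)$. The lemma follows. ∎

Lemma 8 gives $\mathbb EX\le H+O(1+b)$. For codes, this is the first claim of Theorem 4(b).

For search trees, let $Y$ be the number of comparisons in an optimal tree. At most $2^{y-1}$ items have $Y=y$. A positive integer variable with mean $\mu$ has entropy at most $\log(e\mu)$. Thus $H\le\mathrm{OPT}+\log(e\,\mathrm{OPT})$, and Theorem 5 follows. ∎

### 5.3 The winner beats the entropy

It remains to prove the second claim of Theorem 4(b). Put $\varepsilon=\max_ip_i$. As before, we may assume both players use the same minimax strategy.

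**Step 1: a price for code space.** Consider the linear program
$$\max\sum_i\sum_{j=0}^np_iG_i(j)\,y_{ij}\quad\text{subject to}\quad y\ge0,\quad\sum_jy_{ij}\le1\ \text{ for all }i,\quad\sum_{i,j}2^{-j}y_{ij}\le1.$$
Including slack variables, an optimal vertex has at most $n+1$ positive variables, and each item's constraint uses at least one. So all items but at most one are either omitted or placed wholly at one depth.

Delete the exceptional item if there is one, and otherwise delete any placed item. This loses at most $\varepsilon$ and makes the Kraft sum strictly less than 1. Giving the missing items sufficiently long codewords then produces a prefix code. No code earns more than $1/2$, so the program has value at most $\frac12+\varepsilon$.

An optimal dual solution gives $\lambda\ge0$ and $0\le\alpha_i\le p_i$ with
$$p_iG_i(j)\le\alpha_i+\lambda2^{-j}\quad(0\le j\le n),\qquad\lambda+\sum_i\alpha_i\le\tfrac12+\varepsilon.\tag{8}$$

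**Step 2: the $\alpha_i$ are small.** Define the random variables
$$U=2G_\omega(X),\qquad Q=2^{-Z}=\frac{2^{-X}}{p_\omega},\qquad a=\frac{\alpha_\omega}{p_\omega},\qquad\Gamma=2a+2\lambda Q-U.$$
Almost surely $0<U\le2$. Also $\mathbb E[U\mid\omega]=1$, and $\mathbb EQ=1$ because the trees are full. By (8), $\Gamma\ge0$ and $\mathbb E\Gamma\le2\varepsilon$.

Applying (8) at depth $X-1$ gives
$$a+2\lambda Q\ge G_\omega(X-1)\ge S_\omega(X-1)=U-S_\omega(X).$$
Thus $\Gamma\ge(a-S_\omega(X))_+$. For $y\in[0,1]$ we have $\Pr(S_\omega(X)\le y\mid\omega)\ge y$. It follows that $\mathbb E[\Gamma\mid\omega]\ge a^2/2$, and hence
$$\mathbb Ea^2\le4\varepsilon.\tag{9}$$

Since $2\lambda-1=\mathbb E\Gamma-2\mathbb Ea$, we get $|2\lambda-1|=O(\sqrt\varepsilon)$, and then $\mathbb E|U-Q|=O(\sqrt\varepsilon)$. By the definition of $D$, we have $\mathbb E|Q-1|\ge D$. Therefore $\mathbb E|U-1|\ge D-O(\sqrt\varepsilon)$. Since $D\le1$, Pinsker's inequality gives
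$$\mathbb E[U\log U]\ge\tfrac12D^2-O(\sqrt\varepsilon).\tag{10}$$

**Step 3: the winner's length.** By symmetry, $\mathbb EM=\mathbb E[UX]$. Using $\mathbb E[U\mid\omega]=1$,
$$\mathbb EM-H=\mathbb E[UZ]=\mathbb E[U\log(U/Q)]-\mathbb E[U\log U].\tag{11}$$
By (8), $U\le2a+(1+2\varepsilon)Q$. There are two cases.

- If $U\ge4a$, then $U/Q\le(1+2\varepsilon)(1+4a/U)$. So $U\ln(U/Q)\le2\varepsilon U+4a$.
- If $U<4a$, then $U\log(U/Q)\le4a(1+Z_+)$.

By Cauchy–Schwarz, (9) and Lemma 8, we conclude that $\mathbb E[U\log(U/Q)]=O(\sqrt\varepsilon)$. Substituting this and (10) into (11) completes the proof. ∎

## 6. What remains open

We have not proved the exact inequality $\mathbb EM\le\mathrm{OPT}$ for every compression duel. Theorem 4 gives it when $D^2$ exceeds a constant multiple of $\sqrt{\max_ip_i}$, and gives it within one bit in general. The same exact inequality is open for search trees. The hiring duel of [1] involves irrevocable decisions and is not covered by these results.

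## References

1. N. Immorlica, A. T. Kalai, B. Lucier, A. Moitra, A. Postlewaite, M. Tennenholtz. Dueling algorithms. STOC 2011. arXiv:1101.2883.
2. S. Dehghani, M. Hajiaghayi, H. Mahini, S. Seddighin. Price of competition and dueling games. ICALP 2016. arXiv:1605.04004.
3. A. Korman, Y. Rodeh. Parallel search with no coordination. arXiv:1705.05704. See also P. Fraigniaud, A. Korman, Y. Rodeh, Parallel exhaustive search without coordination, STOC 2016.
4. A. Korman, Y. Rodeh. Multi-round cooperative search games with multiple players. ICALP 2019. arXiv:1811.01270.
5. T. M. Cover. On the competitive optimality of Huffman codes. IEEE Trans. Inform. Theory 37 (1991).
6. H. Yamamoto, T. Itoh. Competitive optimality of source codes. IEEE Trans. Inform. Theory 41 (1995).
7. S. Congero, K. Zeger. Competitive advantage of Huffman and Shannon-Fano codes. arXiv:2311.07009.
8. A. Vetta. Nash equilibria in competitive societies, with applications to facility location, traffic routing and auctions. FOCS 2002.
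9. T. Roughgarden. Intrinsic robustness of the price of anarchy. J. ACM 62 (2015).
10. U. Feige, L. Lovász, P. Tetali. Approximating min sum set cover. Algorithmica 40 (2004).
11. R. M. Bell, T. M. Cover. Competitive optimality of logarithmic investment. Math. Oper. Res. 5 (1980).
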